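# Density functions from local and approximate supermultiplicative relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density function of a lattice model is usually obtained from a supermultiplicative relation which holds for all pairs of sizes and energies. It is shown that the relation is needed only for nearly equal pairs. Let $p_n(m)$ depend on a size $n$ and on any number of energies $m$, and suppose that it is supermultiplicative, up to a factor $e^{\phi(n)}$, for pairs of arguments at distance at most $r(n)$. Under exponential bounds, a concave density function exists if
$$\sum_n \frac{r(n)^2}{n^3}=\infty\qquad\text{and}\qquad\sum_n\frac{\phi(n)}{n^2}<\infty ,$$
and both conditions are necessary. Errors in the size and the energies of the concatenated object are also allowed. This settles two generalisations left open by Janse van Rensburg. In one variable it answers a question of Füredi and Ruzsa, contrary to their expectation. As an example, the joint density function of visits and contacts is shown to exist for square lattice polygons.

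## 1. Introduction

Let $p_n$ be the number of polygons of even length $n$ in the square lattice, counted up to translation. Joining two polygons gives $p_{n_1}p_{n_2}\le p_{n_1+n_2}$. Fekete's lemma [1], applied to $a_n=\log p_n$, then shows that polygons have a growth constant [2].

Concatenation in other models is less exact. De Bruijn and Erdős [3] (see also Hammersley [4]) proved that $a_n/n$ still has a limit if $\phi$ is non-decreasing and
$$a_{n_1}+a_{n_2}\le a_{n_1+n_2}+\phi(n_1+n_2),\qquad \sum_n \frac{\phi(n)}{n^2}<\infty. \tag{1}$$
They needed (1) only for $n_1\le n_2\le 2n_1$. Füredi and Ruzsa [5] showed that the series condition is necessary, and that the factor $2$ can be replaced by any constant larger than $1$. They asked whether a range $n_1\le n_2\le n_1+r(n_1)$ with $r(n)=o(n)$ could be enough, and added "Probably not".

In an interacting model one counts the states $p_n(m)$ of size $n$ and energy $m$. Janse van Rensburg [6] assumed that $p_n(m)$ is exponentially bounded, is positive on an interval of energies, and satisfies
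$$p_{n_1}(m_1)\,p_{n_2}(m_2)\le p_{n_1+n_2}(m_1+m_2) \tag{2}$$
for all arguments. He proved that the density function
$$\log\mathcal P(\epsilon)=\lim_{n\to\infty}\tfrac1n\log p_n(\lfloor\epsilon n\rfloor) \tag{3}$$
exists and is concave. He left open the extensions to more variables and to relations weaker than (2).

When (2) holds exactly and for all pairs, more variables are already covered by theorems of Zaharjuta [7] and Witt Nyström [8] on subadditive functions on semigroups. Chen and Moriwaki [9, section 6.3] allow a sublinear error for each summand in a sum of many terms. These results combine pieces of very different sizes. So do the one-variable theorems with gaps [10, 11], whose errors depend on one of the two summands and which are not contained in what follows.

In this paper $x=(n,m)$ is a point of $\mathbb Z\times\mathbb Z^k$, and (2) is replaced by
$$p(x)\,p(y)\le e^{\phi(n)}\max_{|z-x-y|\le\psi(n)}p(z)\qquad\text{whenever } |x-y|\le r(n), \tag{4}$$
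where $n$ is the size of $x+y$. Thus only objects of nearly equal size and energies are concatenated, weight may be lost, and sizes and energies need not add exactly. The conditions on the three functions are
$$\sum_n\frac{r(n)^2}{n^3}=\infty,\qquad \sum_n\frac{\phi(n)}{n^2}<\infty,\qquad \sum_n\frac{\psi(n)}{n^2}<\infty. \tag{5}$$
For example, $r(n)=n/\sqrt{\log n}$ is allowed, but $r(n)=n/(\log n)^{0.51}$ is not.

In section 2 it is shown, under the assumptions listed there, that
$$\log\mathcal P(\epsilon)=\lim_{n\to\infty}\tfrac1n\log\hat p_n(m_n),\qquad m_n/n\to\epsilon, \tag{6}$$
exists and is concave. Here $\hat p=p$ if $\psi=0$, and otherwise $\hat p$ is the maximum of $p$ over a small window. Section 3 shows that none of the conditions in (5) can be weakened, and answers the question of Füredi and Ruzsa. Section 4 treats adsorbing and collapsing polygons.

The first series in (5) has a simple explanation. Split $x$ repeatedly into two nearly equal parts, follow one part at random, and rescale by $2$ each time. This gives a martingale whose step at size $2^j$ is at most of order $2^{-j}r(2^j)$. It can be steered over macroscopic distances when the squares of these steps are not summable. Games of this kind are known to produce concave envelopes [12]. The proof below uses barriers and upper and lower limits instead of probability, as in the convergence theory of monotone schemes [13].

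## 2. Existence of the limit in equation (6)

Fix $k\ge0$. Write $n(x)$ for the first coordinate of $x\in\mathbb R^{k+1}$ and $|x|$ for its Euclidean norm. Let $D\subset\mathbb R^k$ be a non-empty open convex set (a point if $k=0$), and put
$$\Gamma=\{(t,t\epsilon): t>0,\ \epsilon\in D\}.$$
Let $p(x)=p_n(m)\ge 0$ be defined on $\mathbb Z^{k+1}$. Let $r,\phi,\psi,w$ be non-negative, non-decreasing functions on $(0,\infty)$. The choice $r=\infty$ is allowed. Define
$$\hat p(x)=\max\{p(z): z\in\mathbb Z^{k+1},\ |z-x|\le w(n(x))\}.$$

**Assumptions:**

- **(A1)** Relation (4) holds for lattice points $x,y\in\Gamma$ whenever $n=n(x+y)$ is large enough.
- **(A2)** $\sum r(n)^2/n^3=\infty$ and $\sum(\phi(n)+w(n))/n^2<\infty$.
- **(A3)** $w(2n/3)+\psi(2n)\le w(n)\le \frac16 r(n/2)$ for large $n$.
- **(A4)** For each compact $Q\subset D$ there is a $C$ such that $e^{-Cn}\le\hat p_n(m)\le e^{Cn}$ when $m/n\in Q$ and $n$ is large.

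If $\psi=0$ one may take $w=0$. Then $\hat p=p$ and (A3) is void. In general one may take
$$w(n)=\sum_i\psi\big(2n(2/3)^i\big),$$
summed over those $i\ge0$ for which the argument is at least $1$. This satisfies the first inequality in (A3). It also satisfies $\sum w(n)/n^2<\infty$ if $\psi$ satisfies (5). It is $O(\log n)$ for bounded $\psi$, and $O(n^\alpha)$ if $\psi(n)=O(n^\alpha)$ with $0<\alpha<1$. The second inequality in (A3) keeps the window inside the range of the relation, and it is automatic if $r(n)/n$ is bounded away from $0$.

The following form of the condensation test is used throughout. If $g\ge0$ is non-decreasing, $c>0$ and $q\in\{1,2\}$, then
$$\sum_n\frac{g(n)^q}{n^{q+1}}<\infty\iff\sum_j\big(2^{-j}g(c\,2^j)\big)^q<\infty, \tag{7}$$
and in that case $g(n)=o(n)$. Notice also that (A2) forces $r(n)\to\infty$.

When $\psi=w=0$, the lower bound in (A4) amounts to positivity.

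**Lemma 1.** *Suppose that (A1) and (A2) hold with $\psi=w=0$. Suppose that for each compact $Q\subset D$ one has $p_n(m)>0$ when $m/n\in Q$ and $n$ is large. Then the lower bound in (A4) holds.*

*Proof.* Let $Q'\subset D$ be a compact neighbourhood of $Q$, and let $x=(n,m)$ with $m/n\in Q$. Split $x$ into $\lfloor x/2\rfloor$ and $\lceil x/2\rceil$, coordinate by coordinate, and repeat. After $l$ rounds each piece is within $\sqrt{k+1}$ of $2^{-l}x$. Stop when $N\le2^{-l}n<2N$.

If the constant $N$ is large, then every piece has its density in $Q'$ and has positive weight, and (A1) applies to every split. There are at most $n$ final pieces, and they belong to a fixed finite set. Hence the sum of their values of $\log p$ is at least $-Cn$. The errors add up to at most $\sum_{i<l}2^i\phi(2^{1-i}n)$, which is $O(n)$ by (A2). ∎

Assume (A1)–(A4) for the rest of this section. Put $\Lambda_j=2^{-j}\mathbb Z^{k+1}$, and for $\xi\in\Gamma\cap\Lambda_j$ define
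$$f_j(\xi)=2^{-j}\log p(2^j\xi),\qquad u_j(\xi)=2^{-j}\log\hat p(2^j\xi).$$
By (A4), on each compact subset of $\Gamma$ the functions $u_j$ are uniformly bounded for large $j$.

**Lemma 2.** *Let $K\subset\Gamma$ be compact. There are non-negative sequences with $\delta_j\to0$, $\sum\delta_j^2=\infty$ and $\sum\eta_j<\infty$ such that the following hold for all large $j$.*

*(a) If $\xi\in K\cap\Lambda_{j+1}$, $v\in\Lambda_j$ and $|v-\xi|\le\delta_j$, then*
$$u_{j+1}(\xi)\ge\tfrac12f_j(v)+\tfrac12u_j(2\xi-v)-\eta_j .$$

*(b) If $\xi\in K\cap\Lambda_{j+1}$ and $|h|\le\delta_j$, then there are $\xi^\pm\in\Lambda_j$ with $|\xi^\pm-(\xi\pm h)|\le\eta_j$ and*
$$u_{j+1}(\xi)\ge\tfrac12u_j(\xi^+)+\tfrac12u_j(\xi^-)-\eta_j .$$

*(c) If $v\in K\cap\Lambda_j$, then there is a $v'\in\Lambda_{j+1}$ with $|v'-v|\le\eta_j$ and $f_{j+1}(v')\ge f_j(v)-\eta_j$.*

*Proof.* Let $0<t_0\le n(\xi)\le t_1$ on $K$. Put $\alpha_j=\min\{1,2^{-j}r(2^jt_0)\}$, so that $\sum\alpha_j^2=\infty$ by (7). Define
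$$\kappa_j=\Big(1+\sum_{i\le j}\alpha_i^2\Big)^{-1/2},\qquad\delta_j=\kappa_j\alpha_j,$$
$$\eta_j=2^{-j}\big(\sqrt{k+1}+\phi(2^{j+2}t_1)+w(2^{j+2}t_1)\big).$$
Then $\kappa_j\to0$, and $\sum\delta_j^2=\infty$ by the Abel–Dini theorem. The $\eta_j$ are summable by (7).

Put $x=2^{j+1}\xi$ and $n=n(x)$. Let $y$ be a lattice point with
$$|2y-x|\le2^{j+1}\delta_j+\sqrt{k+1}+2w(n). \tag{8}$$
The right-hand side is $o(n)$. Moreover $2^{j+1}\delta_j\le2\kappa_j\,r(n/2)$, so (A3) gives $|2y-x|+w(n)\le r(n/2)$ for large $j$.

Choose $y'$ in the window about $x-y$ with $p(y')=\hat p(x-y)$. Since $n(x-y)\le 2n/3$, one has $|y'-(x-y)|\le w(2n/3)$. Therefore $|y-y'|\le r(n/2)$. For large $j$, both $y$ and $y'$ lie in $\Gamma$, and $n/2\le n(y+y')\le2n$. Thus (A1) applies to $y$ and $y'$. The point $z$ which it provides satisfies
$$|z-x|\le w(2n/3)+\psi(2n)\le w(n).$$
This proves that
$$p(y)\,\hat p(x-y)\le e^{\phi(2n)}\,\hat p(x). \tag{9}$$

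Part (a) is (9) with $y=2^jv$.

For (b), let $y_0$ be a lattice point nearest to $2^j(\xi+h)$, and choose $y$ in its window with $p(y)=\hat p(y_0)$. Then $|y-y_0|\le w(n)$, so (8) holds. Apply (9), and put $\xi^+=2^{-j}y_0$ and $\xi^-=2^{-j}(x-y)$.

For (c), apply (A1) with both arguments equal to $2^jv$, put $v'=2^{-j-1}z$, and use $\psi\le w$. ∎

**Lemma 3.** *Let $\delta_j$ and $\eta_j$ be as in lemma 2, and let $c,C>0$. Suppose that the real numbers $E_j\ge0$ satisfy*
$$E_{j+1}\le\max\{E_j-c\,\delta_j^2,\ \tfrac12E_j\}+C\eta_j \tag{10}$$
*for large $j$. Then $E_j\to0$.*

*Proof.* The sequence $E_j+C\sum_{i\ge j}\eta_i$ is non-negative, and at step $j$ it decreases by at least $\min\{c\delta_j^2,\frac12E_j\}$. Hence $E_j$ converges and these minima are summable. If the limit were positive, then the minimum would equal $c\delta_j^2$ for large $j$, which is not summable. ∎

For $\xi\in\Gamma$ define
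$$L(\xi)=\liminf_{j\to\infty,\ \xi'\to\xi}u_j(\xi'),\qquad U(\xi)=\limsup_{j\to\infty,\ \xi'\to\xi}u_j(\xi'),$$
where $\xi'\in\Lambda_j$. Both are finite.

**Lemma 4.** *The function $L$ is concave on $\Gamma$, and $L(t\xi)=tL(\xi)$ for all $t>0$.*

*Proof.* Consider a segment in $\Gamma$ with endpoints $\xi_0\pm Re$, where $|e|=1$. Write points as $\xi=\xi_0+te+\zeta$ with $\zeta\perp e$. Let $\ell(t)$ be the affine function with $\ell(\pm R)=L(\xi_0\pm Re)$, and fix $\gamma>0$.

Choose $\rho\in(0,R)$ so small that the cylinder $B=\{|t|\le R,\ |\zeta|\le\rho\}$ lies in $\Gamma$, and so that for all large $j$
$$u_j(\xi)\ge\ell(t)-\gamma\qquad\text{if }\xi\in B\cap\Lambda_j\text{ and }|t|\ge R-\rho .$$
This is possible by the definition of $L$. Define the barrier
$$b(\xi)=\ell(t)-2\gamma+\gamma\,t^2/R^2-A|\zeta| .$$
Since the $u_j$ are bounded on $B$, the constant $A\ge0$ can be chosen so that $b\le u_j$ where $|\zeta|\ge\rho/2$. Then, for large $j$, one has $b\le u_j$ at all points of $B\cap\Lambda_j$ outside
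$$B_0=\{|t|\le R-\rho,\ |\zeta|\le\rho/2\}.$$

Let $E_j=\max\{0,\max_{B\cap\Lambda_j}(b-u_j)\}$. For $\xi\in B_0\cap\Lambda_{j+1}$, apply lemma 2(b) with $K=B$ and $h=\delta_je$. The points $\xi\pm h$ and $\xi^\pm$ lie in $B$ for large $j$. The function $b$ is Lipschitz on $B$, and
$$\tfrac12b(\xi+h)+\tfrac12b(\xi-h)=b(\xi)+\gamma|h|^2/R^2 .$$
Therefore
$$b(\xi)-u_{j+1}(\xi)\le E_j-\gamma\delta_j^2/R^2+C\eta_j .$$
So (10) holds, and $E_j\to0$. It follows that $L(\xi_0+te)\ge\ell(t)-2\gamma$ for $|t|<R$. Letting $\gamma\to0$ proves concavity.

The identity $u_j(2\xi)=2u_{j+1}(\xi)$ gives $L(2\xi)=2L(\xi)$. Hence the concave function $t\mapsto L(t\xi)$ agrees with the linear function $tL(\xi)$ at every integer power of $2$. It therefore agrees with it everywhere. ∎

The next lemma is the main step. It shows that a large value of $p$ at a single lattice point spreads to all nearby points at much larger scales.

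**Lemma 5.** *$U=L$ on $\Gamma$.*

*Proof.* Fix $\xi_0\in\Gamma$ and $\gamma>0$, and write $U=U(\xi_0)$. Let $B\subset\Gamma$ be a closed ball of radius $4R$ about $\xi_0$, with $|u_j|\le M$ on $B$ for large $j$. Take $K=B$ in lemma 2. Put
$$g(s)=s^2-As,$$
with $A>0$ so large that $g\le-2M$ on $[R,5R]$. Then choose $\rho\in(0,R)$ with $A\rho\le\gamma$.

The windows have relative size $o(1)$. So there are arbitrarily large $i$ for which some $v_i\in\Lambda_i$ satisfies $|v_i-\xi_0|\le\rho/2$ and $f_i(v_i)\ge U-\gamma$. Fix such an $i$ with $\sum_{j\ge i}\eta_j\le\min\{\rho/2,\gamma\}$. Repeated use of lemma 2(c) gives points $v_j\in\Lambda_j$, for all $j\ge i$, with
$$|v_{j+1}-v_j|\le\eta_j,\qquad|v_j-\xi_0|\le\rho,\qquad f_j(v_j)\ge U-2\gamma .$$
Define
$$b_j(\xi)=U-2\gamma+g(|\xi-v_j|),\qquad E_j=\max\Big\{0,\max_{B\cap\Lambda_j}(b_j-u_j)\Big\}.$$
The $b_j$ are uniformly Lipschitz on $B$, and $|b_{j+1}-b_j|\le C\eta_j$ there.

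Let $j$ be large, let $\xi\in B\cap\Lambda_{j+1}$, and put $s=|\xi-v_j|$. There are three cases.

*(i) $|\xi-\xi_0|\ge2R$.* Then $R\le|\xi-v_{j+1}|\le5R$, and so $b_{j+1}(\xi)\le-M\le u_{j+1}(\xi)$.

*(ii) $|\xi-\xi_0|<2R$ and $s>\delta_j$.* Apply lemma 2(b) with $h=\delta_j(\xi-v_j)/s$. The points $\xi\pm h$ are at distances $s\pm\delta_j$ from $v_j$, and
$$\tfrac12g(s+\delta_j)+\tfrac12g(s-\delta_j)=g(s)+\delta_j^2 .$$
Hence $u_{j+1}(\xi)\ge b_j(\xi)+\delta_j^2-E_j-C\eta_j$.

*(iii) $|\xi-\xi_0|<2R$ and $s\le\delta_j$.* Apply lemma 2(a) with $v=v_j$. The point $2\xi-v_j$ lies in $B$, at distance $2s$ from $v_j$. Since $\frac12g(2s)\ge g(s)$,
$$u_{j+1}(\xi)\ge U-2\gamma+\tfrac12g(2s)-\tfrac12E_j-\eta_j\ \ge\ b_j(\xi)-\tfrac12E_j-\eta_j .$$

Together these cases give (10), so $E_j\to0$. Since $g(s)\ge-As$, it follows that
$$L(\xi_0)\ge U-2\gamma-A\rho\ge U-3\gamma .$$
Let $\gamma\to0$. ∎

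**Theorem 1.** *Under (A1)–(A4) there is a finite concave function $\log\mathcal P$ on $D$ such that, for every compact $Q\subset D$,*
$$\lim_{n\to\infty}\ \max_{m:\ m/n\in Q}\Big|\tfrac1n\log\hat p_n(m)-\log\mathcal P(m/n)\Big|=0 .$$
*In particular the limit (6) exists for every $\epsilon\in D$.*

*Proof.* By lemma 4, $L$ is continuous. By lemma 5, $u_j(\xi_j)\to L(\xi)$ whenever $\xi_j\in\Lambda_j$ and $\xi_j\to\xi\in\Gamma$, and the same holds along subsequences. Hence $u_j-L\to0$ uniformly on compact subsets of $\Gamma$.

Given $(n,m)$ with $m/n\in Q$, choose $j$ with $2^j\le n<2^{j+1}$. The point $\xi=2^{-j}(n,m)$ stays in a compact subset of $\Gamma$. By homogeneity,
$$\log\hat p_n(m)=2^j\big(L(\xi)+o(1)\big)=n\,L(1,m/n)+o(n).$$
Put $\log\mathcal P(\epsilon)=L(1,\epsilon)$. ∎

With lemma 1, the existence and concavity statements of [6, theorems 2–4] are the case $k=1$, $r=\infty$, $\phi=\psi=w=0$.

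## 3. Further results

### 3.1. The conditions in equation (5) are necessary

In each of the following examples $p$ satisfies (A1) and (A4).

**Theorem 2.** *Let $D$ be bounded.*

*(a) Suppose that $\sum r(n)^2/n^3<\infty$. Let $\sigma(t,\epsilon)$ be any smooth function on $\mathbb R\times\mathbb R^k$ with period $1$ in $t$. There is a $p$ satisfying (4), with $\phi=\psi=0$, such that*
$$\tfrac1n\log p_n(m)=\sigma(\log_2n,\,m/n)+o(1).$$
*Thus the limit (6) may fail to exist and, for $k\ge1$, it may exist without being concave.*

*(b) Suppose that $\sum\phi(n)/n^2=\infty$. There is a $p$ satisfying (4), with $r=\infty$ and $\psi=0$, for which the limit (6) exists nowhere.*

*(c) Suppose that $\sum\psi(n)/n^2=\infty$ and $k=1$. There is a $p$ satisfying (4), with $r=\infty$ and $\phi=0$, for which the limit (6) exists nowhere, whatever window $w(n)=o(n)$ is used.*

*Proof.* (a) Put $F(n,m)=n\,\sigma(\log_2n,m/n)$. Then $F(2x)=2F(x)$, and the second derivatives of $F$ are $O(1/n)$ on $\Gamma$. By (7), $r(n)\le n/2$ for large $n$.

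Let $x,y\in\Gamma$ have sizes $n_1,n_2$ with sum $n$, and let $|x-y|\le r(n)$. Then $n/4\le n_1,n_2\le3n/4$. Taylor's theorem at $\frac12(x+y)$ gives
$$F(x)+F(y)\le F(x+y)+C_1\,r(n)^2/n .$$
Let $T(n)=\sum_{i\ge n}r(2i)^2/i^3$, which tends to $0$. For large $n$,
$$n_1T(n_1)+n_2T(n_2)-nT(n)\ \ge\ n\sum_{3n/4\le i<n}\frac{r(2i)^2}{i^3}\ \ge\ \frac{r(n)^2}{5n}.$$
Hence $\log p_n(m)=F(n,m)-5C_1\,nT(n)$ has the required properties.

(b) This is a bounded variant of a construction in [5]. Put
$$\theta_n=\frac12\sum_{i\le n}\frac{\min\{\phi(i),i\}}{i^2},\qquad a_n=n\sin\theta_n .$$
Then $\theta_n\to\infty$. This is clear if $\phi(i)<i$ for all large $i$. Otherwise infinitely many ranges $[i,2i]$ contribute at least $\frac14$ each to the sum. Since also $\theta_{n+1}-\theta_n\to0$, the ratio $a_n/n$ accumulates on all of $[-1,1]$.

For $n=n_1+n_2$, the bound $\sum_{i>l}i^{-2}\le1/l$ gives
$$|a_n-a_{n_1}-a_{n_2}|\le n_1(\theta_n-\theta_{n_1})+n_2(\theta_n-\theta_{n_2})\le\phi(n).$$
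Take $p_n(m)=e^{a_n}$.

(c) Construct $a_n$ as in (b), with $\psi/2$ in place of $\phi$, and put $\log p_n(m)=-\big|m-\lfloor a_n\rfloor\big|$. The integer
$$\Delta=\lfloor a_n\rfloor-\lfloor a_{n_1}\rfloor-\lfloor a_{n_2}\rfloor$$
satisfies $|\Delta|\le\frac12\psi(n)+2\le\psi(n)$ for large $n$. By the triangle inequality,
$$p_{n_1}(m_1)\,p_{n_2}(m_2)\le p_n(m_1+m_2+\Delta).$$
The increments of $a_n$ are bounded. So if $w(n)=o(n)$ and $m_n/n\to\epsilon$, then
$$\tfrac1n\log\hat p_n(m_n)=-|\epsilon-\sin\theta_n|+o(1),$$
and this does not converge. ∎

### 3.2. Sequences

The question of Füredi and Ruzsa [5, section 7] has the following answer.

**Theorem 3.** *Let $r\ge0$ be non-decreasing. The following are equivalent.*

*(i) $\sum r(n)^2/n^3=\infty$.*

*(ii) Whenever a real sequence satisfies $a_{n_1+n_2}\le a_{n_1}+a_{n_2}$ for all large $n_1$ and all $n_1\le n_2\le n_1+r(n_1)$, the ratio $a_n/n$ converges in $[-\infty,\infty)$.*

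*Proof.* If (i) fails, use theorem 2(a) with $k=0$ and $\sigma(t)=\cos2\pi t$, and take $a_n=-\log p_n$.

Assume (i), and put $\tilde r(n)=\min\{r(n/4),n/2\}$. By (7), $\tilde r$ also satisfies (i). If $n_1\le n_2$ and $n_2-n_1\le\tilde r(n_1+n_2)$, then $n_1\ge(n_1+n_2)/4$, and so $n_2\le n_1+r(n_1)$.

Consequently, for each constant $C$, the sequence $p_n=\exp\min\{-a_n,Cn\}$ satisfies (A1) with range $\tilde r$ and $\phi=\psi=0$. By lemma 1 and theorem 1, $\min\{-a_n/n,C\}$ has a finite limit. This holds for every $C$, and (ii) follows. ∎

For sequences, two inequalities for each $n$ are enough. The linear interpolation used in the proof is familiar from divide-and-conquer recurrences [14].

**Theorem 4.** *Let $d(n)=o(n)$ be non-negative, non-decreasing and integer valued, with $\sum d(n)^2/n^3=\infty$. Suppose that for all large $n$ one has $a_n\le Cn$ and*
$$a_{\lfloor n/2\rfloor-i}+a_{\lceil n/2\rceil+i}\le a_n\qquad\text{for } i=0\text{ and } i=d(n).$$
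*Then $a_n/n$ has a finite limit.*

*Proof.* Let $a(t)$ be the linear interpolation of $a_n$. The inequality with $i=0$ states that $a(2t)\ge2a(t)$ for large $t\in\frac12\mathbb Z$. Both sides are affine between these points, so this holds for all large real $t$.

Put $u_j(\xi)=2^{-j}a(2^j\xi)$ and define $L$ as before. On each compact subset of $(0,\infty)$ the $u_j$ are eventually increasing in $j$, and uniformly bounded. Moreover $u_j(t)\ge a(t)$ for all large $t$ and all $j\ge0$. Hence $L(t)\ge a(t)$ for large $t$.

Let $K$ be a compact interval with left endpoint $t_0>0$, and let $\xi\in K\cap\Lambda_{j+1}$. The inequality with $i=d(n)$, where $n=2^{j+1}\xi$, states that
$$u_{j+1}(\xi)\ge\tfrac12u_j(\xi+h)+\tfrac12u_j(\xi-h).$$
Here $\xi\pm h\in\Lambda_j$, the step $h$ tends to $0$ uniformly on $K$, and
$$h\ge\delta_j:=2^{-j}d(\lfloor2^{j+1}t_0\rfloor).$$
By (7), $\sum\delta_j^2=\infty$. The proof of lemma 4 applies with this $h$, since the barrier gains $\gamma h^2/R^2\ge\gamma\delta_j^2/R^2$. Hence $L(t)=\lambda t$ for some $\lambda$.

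It follows that $a_n\le L(n)=\lambda n$ for large $n$. On the other hand, the definition of $L$ and the compactness of $[1,2]$ give $\liminf a_n/n\ge\lambda$. ∎

## 4. An example: adsorbing and collapsing polygons in the square lattice

### 4.1. Existence of the density function

An *adsorbing polygon* is a self-avoiding polygon in the upper half square lattice with at least one vertex in the boundary line. Such vertices are *visits*, and there are always at least two. A *contact* is a pair of adjacent vertices of the polygon which are not joined by one of its edges.

A polygon of length $n$ with $v$ visits and $c$ contacts has *type* $(n,v,c)$. Let $p_n(v,c)$ count adsorbing polygons of this type up to horizontal translation. The density function of visits alone was obtained in [6]. No earlier proof for the joint density function is known to the author.

A polygon with $v$ visits has at least $2(v-1)$ horizontal edges and two vertical edges, so $v\le n/2$. Among its vertices there are at most $n$ horizontally adjacent pairs and at most $n-v$ vertically adjacent pairs, so $c\le n-v$. Thus $(v/n,c/n)$ lies in the closure of the trapezium
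$$D=\{(\epsilon_1,\epsilon_2):\ 0<\epsilon_1<\tfrac12,\ \ 0<\epsilon_2<1-\epsilon_1\}.$$

Polygons will be joined by sliding one towards the other, as in [15] and [6]. The sliding is stopped early so that it creates no contacts.

**Lemma 6.** *Let $P_1$ and $P_2$ be adsorbing polygons. There is a horizontal translate $P_2'$ of $P_2$ at $\ell_\infty$-distance $9$ from $P_1$, and an adsorbing polygon $P_1\oplus P_2$ which differs from $P_1\cup P_2'$ only inside a square of side $13$.*

*Proof.* Let $P_2'$ be the right-most translate at distance at most $9$ from $P_1$. If a vertex of $P_1$ and a vertex of $P_2'$ differ in height by at most $9$, then the second is at least $9$ columns to the right of the first. Otherwise $P_2'$ could be moved further to the right.

Choose coordinates $(X,Y)$ so that a closest pair of vertices is $(0,0)\in P_1$ and $(9,s)\in P_2'$. Reflection in a vertical line exchanges the roles of the polygons, so one may assume that $0\le s\le9$. Then:

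- $P_1$ has no vertex with $X>0$ and $|Y-s|\le9$;
- $P_2'$ has no vertex with $X<9$ and $|Y|\le9$.

Let $I$ be the band $s-9\le Y\le9$. The first aim is to arrange that $P_1$ has a vertical edge $e_1$ in $I$, in a column $0\le X\le2$, with no vertex of $P_1$ in $I$ to the right of that column. Similarly, $P_2'$ should have a vertical edge $e_2$ in $I$, in a column $7\le X\le9$, with no vertex of $P_2'$ in $I$ to the left of that column.

If $s<9$, take vertical edges at $(0,0)$ and at $(9,s)$. These exist because each of these vertices has at most one horizontal edge.

Suppose that $s=9$. If $(0,1)\in P_1$, take a vertical edge at $(0,1)$. Otherwise $(0,0)$ is joined to $(-1,0)$ and to $(0,-1)$. To *push* an edge means to replace it by the other three sides of an adjacent unit square. There are three cases.

1. If $(1,-1)\notin P_1$, push the edge from $(0,-1)$ to $(0,0)$ to the right.
2. If $(1,-1)$ is joined to $(0,-1)$, replace the corner $(0,-1)$ by $(1,0)$.
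3. Otherwise $(1,-1)$ is joined to $(2,-1)$. Push that edge upwards.

In each case there is now a horizontal edge at height $0$ in the range $0\le X\le2$, and the two sites above it are vacant. Push it upwards, and let $e_1$ be the right-hand new vertical edge. Treat $P_2'$ in the same way, rotated through $180^\circ$ about $(\frac92,\frac92)$. By the two properties listed above, these changes create no intersections. They also stay in the half lattice.

Form a strip of unit squares which runs to the right from $e_1$ to the column $4\le X\le5$, along this column to the height of $e_2$, and then to the right to $e_2$. Its boundary is a polygon in $I$ which meets the two polygons only in $e_1$ and $e_2$. Take the union of the three polygons and delete $e_1$ and $e_2$. The result is a single polygon. It still has a visit, since at most one vertex was removed from each of $P_1$ and $P_2'$. All changes lie in $[0,9]\times[-2,11]$. ∎

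The type of $P_1\oplus P_2$ differs from the sum of the two types by a bounded vector. The pair $(P_1,P_2)$ is recovered from the position of the square, its original contents, and the order of the two components. Hence
$$p(x)\,p(y)\le Cn\max_{|z-x-y|\le C}p(z),\qquad n=n(x+y). \tag{11}$$

**Theorem 5.** *There is a concave function $\log\mathcal P$ on $D$ such that*
$$\tfrac1n\log p_n(v,c)-\log\mathcal P(v/n,c/n)\to0$$
*as $n\to\infty$ through even integers, uniformly for $(v/n,c/n)$ in compact subsets of $D$.*

*Proof.* Take $r=\infty$, $\psi=C$, $\phi(n)=\log(1+Cn)$ and $w(n)=n^{2/3}$. Then (A1) follows from (11), and (A2) and (A3) hold. The upper bound in (A4) follows from $p_n(v,c)\le4^n$.

For the lower bound, consider the following polygons resting on the boundary line. Their densities approach the four corners of $D$.

| Polygon | Type | Corner |
|---|---|---|
| rectangle of width $2$ and height $N$ | $(2N+4,\,3,\,0)$ | $(0,0)$ |
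| rectangle of width $N$ and height $2$ | $(2N+4,\,N+1,\,0)$ | $(\frac12,0)$ |
| rectangle of width $N$ and height $1$ | $(2N+2,\,N+1,\,N-1)$ | $(\frac12,\frac12)$ |
| Hamiltonian circuit of a $2N\times2N$ array of sites | $(4N^2,\,2N,\,4N^2-4N)$ | $(0,1)$ |

For each corner $\epsilon$ and each $t\ge0$ there is therefore a polygon of type $t(1,\epsilon)+O(1+\sqrt t)$. Joining four of these gives a polygon of type $n(1,\epsilon)+O(\sqrt n)$, for any $\epsilon\in D$. So $\hat p\ge1$ in $\Gamma$ for large $n$, and theorem 1 gives the claim for $\hat p$.

Since $p\le\hat p$, it remains to bound $p$ from below. Consider a straight run of visits with two vacant rows above it. Raise $\ell$ consecutive edges of the run by one step, adding a vertical edge at each end. For $\ell=1,2,3$, such a *bump* changes the type by
$$\mathbf g_1=(2,0,1),\qquad\mathbf g_2=(2,-1,0),\qquad\mathbf g_3=(2,-2,0).$$
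These vectors form a basis of the lattice $2\mathbb Z\times\mathbb Z^2$. Bumps which start five steps apart do not interact.

Let $x=(n,v,c)$ with $n$ even, and put $t=\lceil C_2w(n)\rceil$ for a large constant $C_2$. Let $G$ be the rectangle of width $100t$ and height $3$ resting on the boundary line, and let $\mathbf g$ be its type. Put
$$x'=x-\mathbf g-t(\mathbf g_1+\mathbf g_2+\mathbf g_3),$$
and choose $z$ in the window about $x'$ with $p(z)=\hat p(x')$.

Let $P$ have type $z$. The difference between $x$ and the type of $P\oplus G$ lies in $2\mathbb Z\times\mathbb Z^2$. It equals $t(\mathbf g_1+\mathbf g_2+\mathbf g_3)+O(w(n))$, with an implied constant independent of $C_2$. If $C_2$ is large, it is therefore $\sum t_\ell\,\mathbf g_\ell$ with integers $0\le t_\ell\le2t$.

The polygon $P$ is at distance $9$ from the translate of $G$, and the join changes only a bounded square. So the bottom side of $G$ still contains a run of length $40t$ with two vacant rows above it. Insert $t_\ell$ bumps of each kind, in a fixed order, in the interior of this run. The result has type exactly $x$.

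The polygon $P$ can be recovered from the result, given the position of the first bump, the numbers $t_\ell$, and the data which undo the join. There are polynomially many choices for these. Hence $\hat p(x')\le n^{C}p(x)$. Since $x'=x+O(n^{2/3})$, theorem 1 and the continuity of $\log\mathcal P$ complete the proof. ∎

### 4.2. The free energy

**Theorem 6.** *For all $a,b>0$, with the limit taken through even $n$,*
$$\lim_{n\to\infty}\tfrac1n\log\sum_{v,c}p_n(v,c)\,a^vb^c=\sup_{\epsilon\in D}\big\{\log\mathcal P(\epsilon)+\epsilon_1\log a+\epsilon_2\log b\big\}.$$

*Proof.* Denote the supremum by $S$. Keeping a single term of the sum and applying theorem 5 shows that the lower limit is at least $S$.

For the upper bound, fix $\epsilon^0\in D$ and a small $\delta>0$. Join a fixed polygon of type $\delta n(1,\epsilon^0)+O(\sqrt n)$ to each polygon of type $x=(n,v,c)$. This gives $p(x)\le Cn\,p(z)$ for some
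$$z=x+\delta n(1,\epsilon^0)+O(\sqrt n).$$
For large $n$, the densities of $z$ lie in a compact subset of $D$ which does not depend on $x$. By theorem 5, every term of the sum is at most $e^{n(S+O(\delta)+o(1))}$. There are at most $(n+1)^2$ terms. Let $n\to\infty$ and then $\delta\to0$. ∎

## 5. Conclusions

A concave density function exists, in any number of variables, when the supermultiplicative relation holds only approximately and only for nearly equal arguments (theorem 1). When sizes and energies add exactly, theorems 1 and 2 give a complete criterion: the range $r$ must satisfy $\sum r(n)^2/n^3=\infty$, and the loss $\phi$ must satisfy the de Bruijn–Erdős condition. Below the threshold for $r$, any smooth profile which is periodic in $\log_2n$ can occur.

When sizes and energies do not add exactly, the series condition on $\psi$ is again sharp, but the conclusion concerns the maximum of $p$ over a window. Section 4 shows how local moves can remove this window. It is not shown that the window, or its relation to $r$ in (A3), is optimal. The behaviour of $p_n(m)$ at the boundary of $D$ is not determined here.
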